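\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Motivic colored double zeta values and modular forms]
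{Motivic colored double zeta values and modular forms of squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose showed that even period polynomials for $\Gamma_1(N)$ give all
relations of (odd,odd) type in the formal double zeta space of level $N$.
We prove a converse for motivic colored double zeta values. For almost
every $N$ with a given number of prime factors, and in all weights
$k\ge3$ at once, every motivic relation of this type is the sum of a
period polynomial relation and a product relation. At level $pq$, where
$p<q$ are large primes, further relations with primitive character exist
if and only if $q=p+2$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{H1}, Hirose extended the period polynomial relations of Gangl,
Kaneko and Zagier \cite{GKZ} to colored double zeta values of any level
$N$. His theorem includes a converse in the formal double zeta space, but
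he observed that the converse fails for the values themselves. Our aim
is to find the missing relations and to prove the converse for motivic
values. We begin with an example, then recall Hirose's theorem, and then
state our results.

\subsection{An example: level two and weight four}\label{subsec:example}

Put $\zeta_N=\exp(2\pi i/N)$. For $a,b\in\Z/N\Z$ we write
\[
\zeta\binom{r}{a}=\sum_{m>0}\frac{\zeta_N^{am}}{m^r},\qquad
\zeta\binom{r,s}{a,b}=\sum_{0<m<m'}\frac{\zeta_N^{am+bm'}}{m^r m'^s}.
\]
Divergent series are shuffle regularized, with $\zeta\binom10=T$ an
indeterminate. Let $N=2$ and work modulo $\Q\pi^4$. One of the period
polynomial relations of \cite{H1} is
\[
\zeta\binom{3,1}{0,1}-\zeta\binom{3,1}{1,1}-\zeta\binom{1,3}{1,1}\equiv0.
\]
On the other hand, multiplying the distribution relation
$3\zeta\binom30+4\zeta\binom31=0$ by $\zeta\binom11$ gives
\[
3\zeta\binom{3,1}{0,1}+3\zeta\binom{1,3}{1,0}
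+4\zeta\binom{3,1}{1,1}+4\zeta\binom{1,3}{1,1}\equiv0.
\]
Together they yield $7\zeta\binom{3,1}{0,1}+3\zeta\binom{1,3}{1,0}\equiv0$,
which is Hirose's counterexample to the converse. So the natural question
is whether every relation is a sum of relations of these two kinds.

\subsection{Period polynomials and Hirose's theorem}

Throughout the paper $k=w+2\ge3$. Let $V_w\subset\Q[X,Y]$ be the
homogeneous part of degree $w$, and let $\V$ be the space of maps
$Q:(\Z/N\Z)^2\to V_w$. We write $Q(a,b;X,Y)=Q(u,v)$ with $u=(a,X)$ and
$v=(b,Y)$. Matrices act on the left by $(gQ)(u,v)=Q((u,v)g)$. We use
\[
\epsilon=\mat{-1}001,\quad t=\mat0110,\quad S=\epsilon t,\quad
U=\mat1{-1}10,\quad J=U^3=\mat{-1}00{-1}.
\]
Put $\ev Q=\frac14\sum Q(\pm u,\pm v)$, and call $Q$ \emph{even} if
$\ev Q=Q$. Let $\V^\circ\subset\V$ consist of the maps supported on the
pairs with $\gcd(a,b,N)=1$. Define
\[
Z(Q)=\sum_{r,s,a,b}q^{r,s}_{a,b}\,\zeta\binom{r,s}{a,b}
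\quad\text{for}\quad
Q(a,b;X,Y)=\sum_{r+s=k}q^{r,s}_{a,b}\frac{X^{r-1}Y^{s-1}}{(r-1)!\,(s-1)!}.
\]
The combinations of (odd,odd) type of \cite{H1} are the $Z(Q)$ with
$Q\in\V^\circ$ even. Put
\[
W=\{P\in\V^\circ:\ \ev P=P,\ tP=-P,\ (1+U+U^2)P=0\}.
\]
This is the space $\bar W_w^{\Gamma_1(N),+}$ of period polynomials in
\cite{H1} (see also \cite{PP}), if $(a,b)$ is identified with the coset of
$\Gamma_1(N)$ with bottom row $(b,-a)$. In this notation Hirose's theorem
reads as follows.

\begin{thm}[\cite{H1}]\label{thm:hirose}
For $P\in W$, put $Q_P=\ev(UP)=\frac12(P(u+v,u)+P(u-v,u))$. Then
$Z(Q_P)\in\Q\cdot(2\pi i)^k$. An even $Q\in\V^\circ$ has the form $Q_P$
if and only if the counterpart of $Z(Q)$ in the formal double zeta space
lies in $\mathcal P^{\mathrm{ev}}_{k,N}$, the formal analogue of
$\Q\cdot(2\pi i)^k$.
\end{thm}

\subsection{Motivic relations of level $N$}

Let $Z^\fm(Q)$ be the motivic lift of $Z(Q)$, and put
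\[
\mathcal R_{k,N}=\{Q\in\V^\circ\text{ even}:\
Z^\fm(Q)\in\Q\cdot((2\pi i)^\fm)^k\}.
\]
Let $K\subset\V$ be spanned by the \emph{distribution elements}
\begin{equation}\label{eq:dist}
\phi(u,v)-\phi(pu,v)
\end{equation}
and their images under $t$. Here $p\mid N$ is a prime, $\phi\in\V$ is
supported on the pairs with $p\mid a$, and $\phi(0,v)=0$. A
\emph{product relation} is an even $Q\in K\cap\V^\circ$ with $tQ=Q$. As
in Section \ref{subsec:example}, it arises by multiplying distribution
relations of depth one by values of depth one. We define
\[
\E_{k,N}=\mathcal R_{k,N}\big/
\bigl(\{Q_P:P\in W\}+\{\text{product relations}\}\bigr).
\]

Let $N=p_1\cdots p_n$ with primes $p_1<\dots<p_n$. We call $N$
\emph{$C$-generic} if, for each $j$, the prime $p_j$ divides no nonzero
value $f(p_1,\dots,p_{j-1})$ of an integer polynomial $f$ whose degree
and coefficients are at most $C$ in absolute value. For $j=1$ this says
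$p_1>C$. For $j>1$ it excludes, once $p_1,\dots,p_{j-1}$ are chosen, only
a number of primes $p_j$ bounded in terms of $C$ and $n$. The following
is our main theorem.

\begin{thm}\label{thm:main}
For every $n\ge1$ there is a constant $C(n)$ with the following property.
If $N=p_1\cdots p_n$ is $C(n)$-generic, then $\E_{k,N}=0$ for all
$k\ge3$. That is, an even $Q\in\V^\circ$ satisfies
$Z^\fm(Q)\in\Q\cdot((2\pi i)^\fm)^k$ if and only if
\[
Q=Q_P+Q'\qquad(P\in W,\ Q'\text{ a product relation}),
\]
and then $P$ and $Q'$ are unique.
\end{thm}

A condition on the size of the primes alone is not the right hypothesis,
because additive coincidences between them create relations. The group
$(\Z/N\Z)^\times$ acts on $\E_{k,N}$ by scaling $(a,b)$. For a Dirichlet
character $\chi=\prod_{p\mid N}\chi_p$, let $\E_{k,N}^\chi$ be the
$\chi$-part of $\E_{k,N}\otimes\CC$. It vanishes unless
$\chi(-1)=(-1)^k$. For two primes and primitive $\chi$ we determine it
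with no genericity assumption.

\begin{thm}\label{thm:twin}
There is an absolute constant $C$ such that, for all primes $q>p>C$, all
$k\ge3$, and all primitive characters $\chi$ modulo $pq$ with
$\chi(-1)=(-1)^k$,
\[
\dim\E_{k,pq}^\chi=
\begin{cases}
0 & q\ne p+2,\\
k-2 & q=p+2\text{ and }\chi_p(-1)=\chi_q(-1)=1,\\
k-1 & q=p+2\text{ otherwise.}
\end{cases}
\]
For all twin primes with $p\ge37$, the right-hand side is a lower bound.
\end{thm}

We record some corollaries of Theorem \ref{thm:main}. Put
$\varphi=\varphi(N)$ and $\varphi_2=\prod_{p\mid N}(p^2-1)$, and let
$\varepsilon_k$ be $1$ for even $k$ and $0$ for odd $k$. Let
$\mathcal Y=\bigoplus_r\mathcal Y_r$ be the span of the convergent
motivic values of depth one modulo $(2\pi i)^\fm$.

\begin{cor}\label{cor:dim}
The $C(n)$-generic levels have density one among the integers with $n$
prime factors. For each of them and every $k\ge3$:
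\begin{enumerate}
\item The motivic combinations of (odd,odd) type span, modulo
$\Q\cdot((2\pi i)^\fm)^k$, a space of dimension
\[
(k-1)\Bigl(\frac{\varphi_2}{12}+\frac{\varphi^2}{8}\Bigr)
+\frac{n\varphi}{2}-\frac{\varepsilon_k\varphi}{4}.
\]
\item The reduced coproducts of all motivic double zeta values of level
$N$ and weight $k$, taken at $T=0$, span a subspace of
$(\mathcal Y\otimes\mathcal Y)_k$ of codimension
\[
e_k(N)=\frac{(k-1)(3\varphi^2-2\varphi_2)}{24}
+\frac{(n-1)\varphi}{2}+\frac{\varepsilon_k\varphi}{4}.
\]
\end{enumerate}
\end{cor}

Part (2) measures exactly the failure of the statement $P(N,k,2)$ of
\cite{H2}. Taking invariants under $(\Z/N\Z)^\times$ in Theorem
\ref{thm:main} gives the converse for $\Gamma_0(N)$.

\begin{cor}
Let $N$ be $C(n)$-generic and $k\ge4$ even. Every motivic relation of
(odd,odd) type among the sums $\sum_{(a:b)=x}\zeta^\fm\binom{r,s}{a,b}$,
$x\in\PP^1(\Z/N\Z)$, is the sum of a product relation and the relation
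attached to an even period polynomial for $\Gamma_0(N)$.
\end{cor}

The closest earlier results are those of Goncharov \cite{G1,G3}, who
described depth two by the modular triangulation of the upper half plane
and determined it at level one, and in weight two at prime level. Section
\ref{subsec:coaction} adapts that description, together with the algebra
of \cite{GKZ,H1}. Bases of the motivic values are known for $N=2,3,4,8$
\cite{De,Gl} and for all powers of $2$ and $3$ \cite{H2}. Zhao \cite{Z}
detected non-standard relations at small composite levels by computer.

Our main tool is Proposition \ref{prop:stable}. It reduces the problem to
finite configurations in the Farey tessellation whose size does not
depend on $k$. We do not determine $\E_{k,N}$ for every $N$: levels with
small or repeated prime factors, and non-generic levels outside Theorem
\ref{thm:twin}, are not treated, nor is weight two. The relations we
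construct hold for the complex numbers $Z(Q)$, whereas completeness is
proved only for their motivic lifts.

\section{Proof of main theorems}

\subsection{The coaction in depth two}\label{subsec:coaction}

Let $\mathcal H$ be the algebra of effective motivic periods of the mixed
Tate motives over $\Q(\zeta_N)$ whose Kummer extensions come from the
numbers $1-\zeta_N^a$. Put $\mathcal A=\mathcal H/(2\pi i)^\fm\mathcal H$,
and denote images in $\mathcal A$ by a superscript $\fa$. We use the
following facts from \cite{DG,G2}; see also \cite[Section 2]{Gl} and
\cite[Sections 2--3]{H2}.
\begin{enumerate}
\item[(M1)] The coaction $\Delta:\mathcal H\to\mathcal A\otimes\mathcal H$
is given on iterated integrals by Goncharov's formula. If $\xi$ has
weight $k$, then $\Delta\xi=1\otimes\xi$ if and only if
$\xi\in\Q\cdot((2\pi i)^\fm)^k$.
\item[(M2)] (\cite[Th\'eor\`eme 6.8]{DG}) The primitive elements of
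weight $r$ in $\mathcal A$ form the space $\mathcal Y_r$. All relations
among the convergent $\zeta^\fa\binom ra$ follow from
\[
\zeta^\fa\binom r{-a}=(-1)^{r-1}\zeta^\fa\binom ra,\qquad
\zeta^\fa\binom r{pa}=p^{r-1}\sum_{pa'=pa}\zeta^\fa\binom r{a'},
\]
where $p\mid N$ and $(r,pa)\ne(1,0)$. The second family holds already in
$\mathcal H$. If $N\ge3$ has $n$ prime factors, then
$\dim\mathcal Y_1=\varphi/2+n-1$ and $\dim\mathcal Y_r=\varphi/2$ for
$r\ge2$.
\item[(M3)] The map $\zeta_N\mapsto\zeta_N^{-1}$ induces an automorphism
of $\mathcal A$ which changes the signs of all colors $a,b$.
\end{enumerate}
We adjoin $T$ as a primitive element of weight one. Put
\[
D(Q)=\ev\bigl(Q+U(1-t)Q\bigr).
\]

\begin{lem}\label{lem:coaction}
Let $Q\in\V$ satisfy $JQ=Q$. Then $Z^\fm(Q)\in\Q\cdot((2\pi i)^\fm)^k$ if
and only if $D(Q)\in K$.
\end{lem}

\begin{proof}
Put $\Psi(Q)=\sum q^{r,s}_{a,b}\,\zeta^\fa\binom ra\otimes\zeta^\fm\binom sb$.
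In depth two, Goncharov's formula reads
\[
\Delta Z^\fm(Q)-1\otimes Z^\fm(Q)-Z^\fa(Q)\otimes1
=\Psi\bigl(Q(u,v)+Q(v-u,u)-Q(-u,u+v)\bigr).
\]
It is usually stated for $T=0$. It remains valid because $T$ only adds
$T\zeta^\fm\binom ra$ to $\zeta^\fm\binom{r,1}{a,0}$. By (M2) we have
$\Psi\epsilon=\Psi$. The argument of $\Psi$ is $J$-invariant, so we may
replace it by its even part, which is $D(Q)$. On even elements the right
factors in $\Psi$ may be replaced by
$\frac12(\zeta^\fm\binom sb+(-1)^{s-1}\zeta^\fm\binom s{-b})$, and these
satisfy exactly the relations in (M2). Hence the right-hand side vanishes
if and only if $D(Q)\in K$.

This proves necessity. If $D(Q)\in K$, then $Z^\fa(Q)\in\mathcal Y_k$.
The automorphism (M3) multiplies $Z^\fa(Q)$ by $(-1)^k$ and
$\mathcal Y_k$ by $(-1)^{k-1}$. So $Z^\fa(Q)=0$, and (M1) applies.
\end{proof}

In any representation of $\mathrm{GL}(2,\Z)$, we call $c$ a \emph{chain}
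if $Uc=c$ and $tc=-c$, and we put
\[
\partial c=(1+\epsilon)c=(1-S)c.
\]
In $\V$ this is $2\ev c$. Since $tUt=U^{-1}$, the operator
$\mathbf a=(1+U+U^2)(1-t)$ is, on $J$-invariant vectors, six times the
projector onto chains.

\begin{prop}\label{prop:chains}
For every $N$, the sum $\{Q_P:P\in W\}+\{\text{product relations}\}$ is
direct and lies in $\mathcal R_{k,N}$, and $P\mapsto Q_P$ is injective.
The map $Q\mapsto\mathbf aQ$ induces an isomorphism
\[
\E_{k,N}\simeq\{c\in\V^\circ:\ c\text{ is a chain},\ \partial c\in K\}.
\]
\end{prop}

\begin{proof}
Let $Q$ and $P$ be even with $tP=-P$. Put $c_P=(1+U+U^2)P$ and
$Q_P=\ev(UP)$. From $tUt=U^{-1}$ we get
\begin{equation}\label{eq:identities}
D(Q)=Q-Q_{(t-1)Q},\qquad(1-t)D(Q)=\ev\mathbf aQ,\qquad(t-1)Q_P=P-\ev c_P.
\end{equation}
The middle identity needs only $JQ=Q$. For $P\in W$ we obtain
$(t-1)Q_P=P$ and $D(Q_P)=0$. For $tQ=Q$ we obtain $D(Q)=Q$. With Lemma
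\ref{lem:coaction} this proves the first sentence, and shows that
$\mathbf a$ kills both summands.

Let $Q\in\mathcal R_{k,N}$. Then $\partial\mathbf aQ\in K$ by
\eqref{eq:identities}. If $\mathbf aQ=0$, then $P=(t-1)Q$ lies in $W$,
and $Q-Q_P=D(Q)$ is a product relation.

Next, every chain in $\V^\circ$ has the form $c_P$ with $P\in\V^\circ$.
Indeed, take a linear form on the chains which kills every $c_P$, and
extend it to a form $\psi$ on $\V^\circ$ through the projector. Then
$\psi U=\psi$, $\psi t=-\psi$ and $\psi\circ\ev=0$. Hence
$\psi\epsilon=-\psi$, and $\psi$ is $\SL(2,\Z)$-invariant. As $w>0$, the
space $V_w$ has no nonzero $\Gamma(N)$-invariant linear form. So $\psi=0$.

Finally, if $\partial c_P\in K$, put $Q=Q_P-\frac12\ev c_P$. Then
$(t-1)Q=P$, so $D(Q)=-\frac12\ev c_P\in K$ and $\mathbf aQ=-c_P$.
\end{proof}

\subsection{Properties of almost invariant vectors}

From now on $N$ is squarefree, and we work over $\CC$ with a fixed
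character $\chi=\prod\chi_p$. No constant below depends on $w$ or $\chi$.
Put $V=V_w\otimes\CC$. Let $E_p$ be the space of functions on $\F_p^2$
with $f(xa,xb)=\chi_p(x)f(a,b)$ for $x\in\F_p^\times$. The $\chi$-part of
$\V\otimes\CC$ is $\bigotimes_{p\mid N}E_p\otimes V$.

Let $\pi_p\subset E_p$ consist of the functions which vanish at the
origin and have sum zero; thus $\pi_p=E_p$ if $\chi_p\ne1$. For
$\ell\in\PP^1(\F_p)$, let $B_\ell\subset\pi_p$ be the subspace fixed by
the unipotent matrices which fix $\ell$. Then $gB_\ell=B_{g\ell}$. Let
$\delta$ be the indicator function of $0$, and put
$1^\circ=1-\delta(a)\delta(b)$. A basis of $B_\infty$ is
\[
\delta(a)\chi_p(b),\ \chi_p(a)\quad(\chi_p\ne1),\qquad\qquad
s_\infty=\delta(a)-\delta(a)\delta(b)-\tfrac1{p+1}1^\circ\quad(\chi_p=1).
\]
The next lemma is an uncertainty principle of the kind in \cite{DS}.

\begin{lem}\label{lem:independent}
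Any family of at most $\sqrt p$ of the subspaces $B_\ell$ is linearly
independent.
\end{lem}

\begin{proof}
If $\chi_p=1$, then $B_\ell$ is spanned by the indicator function of one
of the $p+1$ punctured lines, taken modulo $1^\circ$, and the claim is
clear. Let $\chi_p\ne1$, and transport the two basis vectors to each
$B_\ell$. Vectors of the first kind are mutually orthogonal of squared
norm $p-1$. Those of the second kind are mutually orthogonal of squared
norm $p(p-1)$. A mixed inner product is $0$ for the same $\ell$, and has
absolute value $p-1$ otherwise. So the Gram matrix of the normalized
vectors is strictly diagonally dominant.
\end{proof}

Let $I$ be a set of at most $n$ primes. Put
$\pi_I=\bigotimes_{p\in I}\pi_p$ and $\rho_I=\pi_I\otimes V$. For
$\Sigma\subset\bigsqcup_{p\in I}\PP^1(\F_p)$, let $\rho_I(\Sigma)$ be the
sum, over $\ell\in\Sigma$, of the subspaces obtained by replacing the
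corresponding factor $\pi_p$ by $B_\ell$.

For $L\ge2$, an \emph{$L$-system} consists of a set $\Sigma$ with
$|\Sigma|\le L$ and two matrices $\gamma,\gamma'\in\SL(2,\Z)$ of operator
norm at most $\exp(L)$ which freely generate a free group $\Lambda$. A
\emph{solution} of the system is a vector $c\in\rho_I$ with
\[
(\gamma-1)c,\ (\gamma'-1)c\in\rho_I(\Sigma).
\]
Write $|g|$ for the word length in $\Lambda$, and $g_i$ for the prefix of
length $i$ of $g$. By telescoping, every solution satisfies
\begin{equation}\label{eq:telescope}
(g-1)c\in\rho_I\bigl(g_0\Sigma\cup g_1\Sigma\cup\dots\cup g_{|g|}\Sigma\bigr).
\end{equation}
In the next two proofs, implied constants depend only on $n$. The
commutator argument in the first is a standard consequence of large
girth; compare \cite{BG}.

\begin{lem}\label{lem:shrink}
There is $C_*=C_*(n)$ with the following property. Let $c$ be a solution
of an $L$-system, and suppose that $c\in\rho_I(\Sigma^*)$, where
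$|\Sigma^*|\le L^*$ and $L^*\ge L$. If every $p\in I$ exceeds
$(L^*)^{C_*L}$, then $c\in\rho_I\bigl(\bigcup_{|g|\le C_*\log L}g\Sigma\bigr)$.
\end{lem}

\begin{proof}
Choose $R=O(\log L)$ and $r=O(\log L^*)$ with
\begin{equation}\label{eq:choice}
L\sum_{i>R}(4i+1)3^{-i}+L^*(4r+1)3^{-r}<1/n.
\end{equation}
Let $h,h'\in\Lambda$ have length at most $2r$ and a common fixed point in
$\PP^1(\F_p)$. The trace of their commutator is congruent to $2$ modulo
$p$ and is at most $2\exp(8rL)$ in absolute value. For $C_*$ large it
therefore equals $2$, so $h$ and $h'$ have a common complex eigenline. If
this line is rational, both are unipotent up to sign. Otherwise they
also share a Galois conjugate line. In both cases they commute.

A cyclic subgroup of $\Lambda$ has at most $4i+1$ elements of length at
most $2i$. Hence, for $i\le r$ and $\ell,\ell'\in\PP^1(\F_p)$, at most
$4i+1$ words of length $i$ send $\ell$ to $\ell'$. For $|g|=r$ put
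$\Sigma_g=g\Sigma^*\cup\bigcup_ig_i\Sigma$. By \eqref{eq:choice}, a point
outside $\Sigma'=\bigcup_{|h|\le R}h\Sigma$ lies in $\Sigma_g$ for a
proportion less than $1/n$ of these words $g$.

By \eqref{eq:telescope}, $c\in\rho_I(\Sigma_g)$ for all $g$. The union of
the $\Sigma_g$ has $(L^*)^{O(1)}$ points. By Lemma \ref{lem:independent}
we may choose a basis of each $\pi_p$ containing bases of all the
$B_\ell$ involved. Then every $\rho_I(\Sigma_g)$ is a coordinate subspace
for the product basis. A product basis vector which occurs in $c$ has,
for every $g$, a factor in some $B_\ell$ with $\ell\in\Sigma_g$. It has
at most $n$ factors, so one of them lies in a $B_\ell$ with
$\ell\in\Sigma'$.
\end{proof}

\begin{prop}\label{prop:stable}
For $0\le m\le n$ there is a constant $C_m$ with the following property.
If $|I|=m$ and every $p\in I$ exceeds $L^{C_m}$, then for each $L$-system
there is a set $\Sigma'$ with $|\Sigma'|\le L^{C_m}$ such that
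$\rho_I(\Sigma')$ contains all solutions.
\end{prop}

\begin{proof}
If $m=0$, a solution is a vector of $V$ fixed by the Zariski dense
subgroup $\Lambda$ of $\SL_2$. It vanishes because $w>0$.

Let $m>0$, and let $p$ be the least prime in $I$. By the pigeonhole
principle, $\Lambda\cap\Gamma(p)$ contains an element $\gamma_1\ne1$ of
length $O(\log p)$. The centralizer of $\gamma_1$ in $\Lambda$ is cyclic
and hence not normal. So one of $\gamma\gamma_1\gamma^{-1}$ and
$\gamma'\gamma_1\gamma'^{-1}$, say $\gamma_1'$, does not commute with
$\gamma_1$. By \eqref{eq:telescope}, all solutions $c$ solve one
$L_1$-system $(\Sigma_1,\gamma_1,\gamma_1')$ with $L_1=O(L\log p)$.

Let $\mu$ be any linear form on $\pi_p$ which kills $B_\ell$ for all
$\ell\in\Sigma_1\cap\PP^1(\F_p)$. Since $\gamma_1$ and $\gamma_1'$ act
trivially on $\pi_p$, the contraction $\mu(c)$ solves the induced system
for $I\setminus\{p\}$. For $C_m$ large we have $p>L_1^{C_{m-1}}$, so the
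induction hypothesis applies. It gives one set which serves for all $c$
and $\mu$. Hence all solutions lie in some $\rho_I(\Sigma^*)$ with
$|\Sigma^*|\le L^*=(L\log p)^{O(1)}$.

If $p\le(L^*)^{C_*L}$, then $\log p=O(L\log L+L\log\log p)$. So
$\log p\le L^{O(1)}$, and $\Sigma'=\Sigma^*$ works. Otherwise Lemma
\ref{lem:shrink} gives a set $\Sigma'$ with $L^{O(1)}$ points.
\end{proof}

Let $G_0(R)$ be the set of products of at most $R$ factors among
$\epsilon,S^{\pm1},U^{\pm1}$. Put $\ee=\{0,\infty\}$. For a point
$\ell\in\PP^1(\Q)$, we define $B_\ell\subset\pi_p$ by reduction modulo
$p$. We call the following six pairs \emph{enclosing}:
\[
\{\infty,0\},\ \{0,1\},\ \{1,\infty\},\qquad
\{1,-1\},\ \{0,2\},\ \{\infty,\tfrac12\}.
\]
Each consists of two vertices of the Farey triangle $\{\infty,0,1\}$, or
of one vertex and its mirror image in the opposite side.

\begin{lem}\label{lem:farey}
Given $n$ and $L$, there is $R$ such that the following holds if all
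primes in $I$ exceed $R$. Let $\Sigma_p\subset\PP^1(\Q)$, for $p\in I$,
have at most $L$ points, and let $c\in\rho_I$ be a chain with
$\partial c\in\rho_I(\bigsqcup\Sigma_p)$. Let
$\lambda=\bigotimes\lambda_p$ be a linear form on $\pi_I$ such that each
$\lambda_p$ kills $B_\ell$ for all $\ell\in G_0(R)\Sigma_p$, with at most
one exception $z_p$. Let $Z\subset\PP^1(\Q)$ have at most two points and
not be an enclosing pair. If $\lambda(g\,\partial c)=0$ for all
$g\in G_0(R)$ with $g\ee\cap Z=\emptyset$, then $\lambda(c)=0$ in $V$.
\end{lem}

\begin{proof}
Since $Uc=c$ and $(1-S)c=\partial c$, the chain $c$ solves a system with
generators $\mat1201$ and $\mat1021$, whose set consists of boundedly
many translates of $\bigsqcup\Sigma_p$. Proposition \ref{prop:stable},
followed by Lemma \ref{lem:shrink}, gives
$c\in\rho_I(\bigsqcup G_0(R')\Sigma_p)$ with $R'=R'(n,L)$.

For $g\in\SL(2,\Z)$, the vector $gc$ depends only on the Farey triangle
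$g\{\infty,0,1\}$, and it jumps by $g\,\partial c$ across the side
$g\ee$. Starting from $\{\infty,0,1\}$ and crossing at most two sides
disjoint from $Z$, we can enter a half plane whose closure misses $Z$.
Indeed, if $Z$ contains no vertex of the triangle, one of its three sides
will do. If $Z$ contains one vertex, cross the opposite side. The new
vertex is not in $Z$, so one of the next two sides will do. Therefore
$\lambda(gc)=\lambda(c)$ for $2^r$ triangles, represented by words $g$ of
length $O(r)$, as long as $R$ is large compared with $r$.

On the other hand, $\lambda(gc)\ne0$ requires $g\ell=z_p$ for some $p$
and some $\ell\in G_0(R')\Sigma_p$. For given $p$ and $\ell$, such $g$
lie in one coset of an infinite cyclic subgroup of $\mathrm{PSL}(2,\Z)$.
That subgroup acts by translations on the tree dual to the tessellation,
so the coset has only $O(r)$ elements of length $O(r)$. Taking $r$ large
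in terms of $n$ and $L$, we get $\lambda(c)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\alpha_p=\diag(p,1)$ and $\beta_p=\diag(1,p)$. Consider a tensor
product of $E_p$, of $V$, and of spaces $E_{p'}$ or $\pi_{p'}$ for other
primes $p'$. Expand its elements, as functions of $a\in\F_p$, in the
basis formed by $\delta$, $1$ and the nontrivial multiplicative
characters. Let $\theta_p'$ send $\delta(a)f(b)\otimes x$ to
$f(b)\otimes\alpha_px$ and fix all other terms. Put
$\theta_p''=t\theta_p't$ and $\theta_p=\theta_p'\theta_p''$.

The operators $\theta_p'$ and $\theta_p''$, for all $p$, are commuting
idempotents. On the $\chi$-part of $\V\otimes\CC$, the kernel of
$\theta_p'$ consists of the elements \eqref{eq:dist}, with the condition
$\phi(0,v)=0$ dropped. So if $\Theta_j=\theta_{p_1}\cdots\theta_{p_j}$,
then $\Theta_n$ kills $K$.

Define $G_j(R)$ like $G_0(R)$, allowing also the factors
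$\alpha_{p_i}^{\pm1}$ and $\beta_{p_i}^{\pm1}$ for $i\le j$. Put
$\Omega_j(R)=G_j(R)\ee\subset\PP^1(\Q)$.

\begin{lem}\label{lem:generic}
Let $N$ be $C$-generic, with $C$ large in terms of $n$ and $R$, and put
$q=p_{j+1}$.
\begin{enumerate}
\item The subspaces $B_\ell\subset\pi_q$, for $\ell\in\Omega_j(R)$, are
linearly independent.
\item Let $z,z'\in\Omega_j(R)$ with $z\notin\ee$, let $h\in G_j(R)$, and
let $1\le|i|\le2$ and $|i'|\le1$. If $h(q^iz)=q^{i'}z'$, then $i'\ne0$
and $h\ee=\ee$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to a scalar, each matrix in $G_j(R)$ has determinant prime to $q$, and
its entries are values at $(p_1,\dots,p_j)$ of integer polynomials of
bounded degree and height. So distinct points of $\Omega_j(R)$ remain
distinct modulo $q$, and (1) follows from Lemma \ref{lem:independent}.
The equation in (2) is a polynomial equation for $q$ whose coefficients
are values of the same kind. Its lowest nonzero coefficient would be
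divisible by $q$, so all coefficients vanish. Thus $h(x^iz)=x^{i'}z'$
identically in $x$, which gives (2).
\end{proof}

We impose the distribution relations one prime at a time. For
$I\subset\{p_{j+1},\dots,p_n\}$, put
\[
\V_{j,I}=E_{p_1}\otimes\dots\otimes E_{p_j}\otimes\rho_I.
\]
An element is \emph{$L$-thin} if its components in $\rho_I$ lie in
$\rho_I(\bigsqcup_{p_i\in I}\Omega_{i-1}(L))$. A linear form
$\lambda=\bigotimes_{p_i\in I}\lambda_i$ on $\pi_I$ is \emph{$R$-pure} if
each $\lambda_i$ kills $B_\ell$ for all but at most one
$\ell\in\Omega_{i-1}(R)$. We say that $\lambda$ \emph{kills} a tensor $x$
if the contraction $\lambda(x)$ is zero. Thus $\lambda$ kills $gx$ if and
only if $\lambda g=\lambda\circ g$ kills $x$.

Finally, let $z\in\PP^1(\Q)$ and $F\in\V_{j,I}$. The pair $(\lambda,z)$
is \emph{$R$-admissible} for $F$ if $\lambda$ is $R$-pure and $\lambda g$
kills $F$ for every $g\in G_j(R)$ with $z\notin g\ee$.

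\begin{prop}\label{prop:induction}
Given $n$, $L$ and $0\le j\le n$, there are $R$ and $C$ such that the
following holds for all $C$-generic $N$ and all $I$. Let $c\in\V_{j,I}$
be a chain which vanishes at the origin of $\F_{p_i}^2$ for each
$i\le j$, and suppose that $F=\Theta_j\partial c$ is $L$-thin. If
$(\lambda,z)$ is $R$-admissible for $F$, then $\lambda$ kills $c$.
\end{prop}

\begin{proof}
The case $j=0$ is Lemma \ref{lem:farey} with $Z=\{z\}$. Assume the
statement for $j$ and all $L$, and let $c\in\V_{j+1,I}$. Put
$q=p_{j+1}$, $\alpha=\alpha_q$ and $\beta=\beta_q$. All radii below depend
only on $n$ and $L$, and $C$ is chosen last. Unless stated otherwise,
admissibility refers to $F$. We use two simple remarks.
\begin{enumerate}
\item[(a)] If $(\lambda,z)$ is $(R+R')$-admissible and
$g\in G_{j+1}(R')$, then $(\lambda g,g^{-1}z)$ is $R$-admissible.
\item[(b)] If $\lambda h$ kills a chain $x$ for every diagonal
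$h\in G_j(2j+1)$, then $\lambda$ kills $\Theta_j\partial x$.
\end{enumerate}

Write $c=\bar c+1^\circ\otimes c^0$, with chains
$\bar c\in\V_{j,I\cup\{q\}}$ and $c^0\in\V_{j,I}$; here $c^0=0$ if
$\chi_q\ne1$. Put $\bar F=\Theta_j\partial\bar c$ and
$F^0=\Theta_j\partial c^0$. We have $\pi_q=B_\infty\oplus B_0\oplus E'$,
where $E'$ is spanned by products of a nontrivial character of $a$ and a
nontrivial character of $b$. Let $x'$ be the $E'$-component of $\bar F$.
If $\chi_q\ne1$, then
\begin{equation}\label{eq:local1}
\begin{aligned}
\bar F&=\delta(a)\chi_q(b)\,x_1+\chi_q(b)\,x_2
+\chi_q(a)\delta(b)\,x_3+\chi_q(a)\,x_4+x',\\
F&=\chi_q(b)\,(\alpha x_1+x_2)+\chi_q(a)\,(\beta x_3+x_4)+x'
\end{aligned}
\end{equation}
with $x_i\in\V_{j,I}$. If $\chi_q=1$ and $s_0=ts_\infty$, then
\begin{equation}\label{eq:local2}
\begin{aligned}
\bar F&=s_\infty x_1+s_0x_3+x',\\
F&=1\otimes\bigl((1-\omega)F^0+(\alpha-\nu)x_1+(\beta-\nu)x_3\bigr)+x'.
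\end{aligned}
\end{equation}
Here $\omega$ is the scalar by which $\alpha\beta$ acts on $\V_{j,I}$,
and $\nu=\omega+\frac{1-\omega}{q+1}$. Note that $|\omega|=q^w\ne1$, and
that $\lambda\beta$ is proportional to $\lambda\alpha^{-1}$.

In both cases $x'$ is a component of $F$. So $\bar F$ is $L$-thin in
$\V_{j,I\cup\{q\}}$. Let $\bar R$ be the radius which the induction
hypothesis gives for $\bar c$. Put $R_1=\bar R+2j+1$ and
$\Omega=\Omega_j(R_1)$. By Lemma \ref{lem:generic}(1), the $\bar R$-pure
forms on $\pi_q$ span its dual.

\smallskip
\emph{Step 1. If $(\lambda,z)$ is $R_1$-admissible and $z\notin\Omega$,
then $\lambda$ kills $\bar F$.}

The form $\lambda g$ kills $F$, and hence $x'$, for all $g\in G_j(R_1)$.
Let $\mu$ be an $\bar R$-pure form on $\pi_q$, and let $z'$ be its
exceptional point, or any point if there is none. For $g\in G_j(\bar R)$
with $z'\notin g\ee$, the form $\mu g$ kills $B_\infty+B_0$. So
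$(\mu\otimes\lambda h,z')$ is $\bar R$-admissible for $\bar F$ for every
$h$ as in (b). Thus $\lambda h$ kills $\bar c$, and (b) applies.

\smallskip
\emph{Step 2. The induction hypothesis applies to $c^0$.}

Suppose that each $\lambda_i$ kills $B_\ell$ for all
$\ell\in\Omega_{i-1}(L+R_1)$. Then $(\lambda,z)$ is $R_1$-admissible for
every $z$, so $\lambda$ kills $\bar F$ by Step 1. The common kernel of
these forms is the space of $(L+R_1)$-thin elements. Hence $x_1$ and
$x_3$ in \eqref{eq:local2} are $(L+R_1)$-thin, and $F^0$ is
$(L+R_1+1)$-thin. Let $R^0$ be the resulting radius for $c^0$.

\smallskip
\emph{Step 3. There is $R_2\ge R_1$ such that, if $(\lambda,z)$ is
$R_2$-admissible and $z\notin\ee$, then $\lambda$ kills $\bar F$.}

By Step 1 we may assume $z\in\Omega$. By Lemma \ref{lem:generic}(2), the
points $q^{\pm1}z$ and $q^{\pm2}z$ are not in $\Omega$. So
$\lambda\alpha^{\pm1}$ and $\lambda\alpha^{\pm2}$ kill $\bar F$, by (a)
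and Step 1. Moreover $\lambda$ and $\lambda\alpha^{\pm1}$ kill $F$. If
$\chi_q\ne1$, then \eqref{eq:local1} shows that $\lambda$ kills
$x_1,\dots,x_4$ and $x'$, as required.

Let $\chi_q=1$, and put $\lambda'=\lambda\alpha^{-1}$. Let
$g\in G_j(R^0+2j+1)$ with $g\ee\ne\ee$. By Lemma \ref{lem:generic}(2),
the points $q^ig^{-1}(qz)$ with $|i|\le1$ are not in $\Omega$. Hence the
three forms $\lambda'g\alpha^i$ kill $\bar F$, and $\lambda'g$ kills $F$.
By \eqref{eq:local2}, $\lambda'g$ kills $F^0$. It follows that
$(\lambda'h,\infty)$ is $R^0$-admissible for $F^0$ for every $h$ as in
(b). So $\lambda'h$ kills $c^0$, and $\lambda'$ kills $F^0$.

Now apply $\lambda'$ to the second line of \eqref{eq:local2}. Since
$\lambda'$ and $\lambda'\beta$ kill $\bar F$, only the term $\alpha x_1$
remains. Thus $\lambda$ kills $x_1$. The same argument with
$\lambda\beta^{-1}$ shows that $\lambda$ kills $x_3$. It kills $x'$
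because it kills $F$.

\smallskip
\emph{Step 4.} Let $(\lambda,z)$ be $R$-admissible, where
$R=R_2+\bar R+R^0+1$. Let $g\in G_j(\bar R+R^0)$ with $z\notin g\ee$. By
Step 3, the forms $\lambda g\alpha^i$ with $|i|\le1$ kill $\bar F$. By
\eqref{eq:local2}, $\lambda g$ also kills $F^0$. So
$(\mu\otimes\lambda,z)$ is $\bar R$-admissible for $\bar F$ for every
$\bar R$-pure $\mu$, and $(\lambda,z)$ is $R^0$-admissible for $F^0$.
Hence $\lambda$ kills $\bar c$ and $c^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ be a chain in the $\chi$-part of $\V^\circ\otimes\CC$ with
$\partial c\in K\otimes\CC$. Then $\Theta_n\partial c=0$. Proposition
\ref{prop:induction} with $j=n$, $I=\emptyset$ and $\lambda=1$ gives
$c=0$. Now apply Proposition \ref{prop:chains}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
For a suitable $C'$, a level is $C(n)$-generic as soon as $p_1>C'$ and
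$p_{j+1}>p_j^{C'}$ for all $j$. Let $n\ge2$ and $\sqrt x\le N\le x$. Given
$p_1,\dots,p_{n-1}$, there are $O(x/(p_1\cdots p_{n-1}\log x))$ choices
of $p_n$. If one of the inequalities fails, then one of
$p_1,\dots,p_{n-1}$ is confined to a set of primes with bounded sum of
reciprocals. So there are $O(x(\log\log x)^{n-2}/\log x)$ exceptions. By
Landau's theorem, the integers up to $x$ with $n$ prime factors, and the
squarefree ones among them, both number asymptotically
$x(\log\log x)^{n-1}/((n-1)!\log x)$. This proves the density statement,
which is trivial for $n=1$.

Now let $N>1$ be any squarefree level prime to $6$. The group
$\langle U,t\rangle$ has order $12$. Among the $\varphi_2$ primitive
pairs $(a,b)$, its nontrivial rotations fix none and each of its six
reflections fixes $\varphi$. A reflection has trace $\varepsilon_k$ on
$V_w$. So the chains in $\V^\circ$ form a space of dimension
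\[
d_1=(k-1)\varphi_2/12-\varepsilon_k\varphi/2.
\]
For $r\ge2$, the space $\mathcal Y_r$ is spanned by values with
$\gcd(a,N)=1$. Indeed, distribution identifies
$\delta\otimes(1-\alpha_p)x$ with $(1-\delta)\otimes\alpha_px$, and
$1-\alpha_p$ is invertible in degree $r-1>0$. So the even $t$-invariant
elements of $\V^\circ$, modulo product relations, form the weight $k$
part of $\mathrm{Sym}^2(\mathcal Y\oplus\Q T)$. Its dimension is
\[
d_2=(k-1)\varphi^2/8+n\varphi/2+\varepsilon_k\varphi/4.
\]
The map $P\mapsto c_P$ is onto with kernel $W$. By Proposition
\ref{prop:chains}, the dimension in (1) is therefore
$d_1+d_2-\dim\E_{k,N}$.

The subspace in (2) is the image of $D(\V)$ in
$(\mathcal Y\otimes\mathcal Y)_k$. It contains all symmetric tensors. By
\eqref{eq:identities}, its antisymmetric part is the image of the chains
in $\V$. Every chain satisfies $c(0,v)=c(v,0)=-c(0,v)$, so $c(0,v)=0$.
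Thus its image does not involve $T$. Also, if $c$ is supported on the
pairs divisible by $p$, then $c(u,v)-c(pu,pv)\in K$. Since
$1-\alpha_p\beta_p$ is invertible, it follows as above that every chain
is congruent modulo $K$ to a chain in $\V^\circ$. So the codimension is
\begin{equation}\label{eq:codim}
\dim({\textstyle\bigwedge^2}\mathcal Y)_k-d_1+\dim\E_{k,N}
=e_k(N)+\dim\E_{k,N}.
\end{equation}
Theorem \ref{thm:main} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twin}}

Let $N=pq$ and $I=\{p,q\}$, and let $\chi$ be primitive with
$\chi(-1)=(-1)^w$. The $\chi$-part of $\V\otimes\CC$ is $\rho_I$, on
which $J$ acts trivially. We write $K$ for its $\chi$-part. Fix the bases
\[
\sigma_0=\delta(a)\chi_p(b),\ \sigma_1=\chi_p(a)\ \text{ of }B_\infty\subset\pi_p,
\qquad
\tau_0=\chi_q(a)\delta(b),\ \tau_1=\chi_q(b)\ \text{ of }B_0\subset\pi_q.
\]
Put $M=\mat1{-1}11$, $M_m=\mat1{-1}0m$ and $[x]=(1+\epsilon)(1-t)x$.

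\begin{lem}\label{lem:shape}
If $p$ is large, every chain $c\in\rho_I$ with $\partial c\in K$ has the
form
\begin{equation}\label{eq:shape}
c=\mathbf a\bigl(y_1+\tfrac12(1-\epsilon)My_2\bigr),\qquad
y_m=\sum_{i,j\in\{0,1\}}\sigma_i\tau_jf_m^{ij},\qquad\epsilon y_2=-y_2,
\end{equation}
with $f_m^{ij}\in V$. For $p\ge37$, a chain of this form determines $y_1$
and $y_2$, and
\[
\partial c=[y_1]-D_p+D_q,\qquad
D_p=\sum_{m=1}^2[M_my_m],\qquad D_q=\sum_{m=1}^2[M_mty_m].
\]
\end{lem}

\begin{proof}
We have $K\subset\rho_I(\ee\sqcup\ee)$. Take $R$ from Lemma
\ref{lem:farey}. Choose bases of $\pi_p$ and $\pi_q$ containing bases of
the $B_\ell$ for $\ell\in\Omega_0(R)$. Apply that lemma to products of
dual basis vectors, with $Z$ the set of their exceptional points. It
shows that $c=\sum c_{\ell,\ell'}$, with
$c_{\ell,\ell'}\in B_\ell\otimes B_{\ell'}\otimes V$, summed over the
twelve ordered enclosing pairs. These involve six points, so the
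components are unique for $p\ge37$.

The orbits of $\langle U,t\rangle$ on these pairs are represented by
$(\infty,0)$, $(1,-1)$ and $(-1,1)$. The last two are fixed by $t$. The
component $c_{1,-1}+\epsilon c_{-1,1}$ of $\partial c$ must vanish. Put
$y_1=c_{\infty,0}$ and $My_2=c_{1,-1}$. Since $tM=JM\epsilon$, we obtain
\eqref{eq:shape}.

For the last formula, note that $[\epsilon x]=[x]=-[tx]$ and
$\partial\mathbf ax=[(1+U+U^2)x]$, and that $[U^2x]=[Ux]$ if $tx=-x$.
Then use $U=\epsilon M_1t$, $U^2=SM_1$, $UM=SM_2$ and $\epsilon M=Mt$.
\end{proof}

Put $d=q-p$, $W_p=\mat{-p}q{-p}p$ and $W_q=\mat{-q}q{-p}q$. For
$m,m'\in\{1,2\}$ with $mm'=d$, consider the equations
\begin{equation}\label{eq:system}
f_{m'}^{1j}=\chi_q(-1)^j\chi(m)\,m'^{-w}\,W_pf_m^{0j},\qquad
f_{m'}^{i1}=\chi_p(-1)^i\chi(m)\,m'^{-w}\,W_qf_m^{i0}.
\end{equation}
We have $W_pW_q=-W_qW_p=d\mat0qp0$. So these equations are consistent,
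and they determine all $f_m^{ij}$ from arbitrary $f_m^{00}$. They imply
\begin{equation}\label{eq:consequence}
f_m^{11}(X,Y)=\chi_q(-1)\chi(d)f_m^{00}(pY,qX),\qquad
f_m^{01}(pX,Y)=f_m^{10}(Y,qX).
\end{equation}
By \eqref{eq:consequence}, the condition $\epsilon y_2=-y_2$ then reduces
to
\begin{equation}\label{eq:parity}
\epsilon f_2^{00}=-\chi_q(-1)f_2^{00},\qquad\epsilon f_2^{01}=-f_2^{01}.
\end{equation}

\begin{lem}\label{lem:necessary}
Let $p$ be large, and let $c\ne0$ be as in \eqref{eq:shape} with
$\partial c\in K$. Then $d=2$ and \eqref{eq:system} holds.
\end{lem}

\begin{proof}
The element $\theta_p\partial c$ lies in $\ker\theta_q$, so its
$\pi_q$-components lie in $B_0+B_\infty$. The same holds for
$\theta_p[y_1]$ and $\theta_pD_q$. Those of $\theta_pD_p$ lie in the sum
of boundedly many other $B_\ell$. Hence $\theta_pD_p=0$ by Lemma
\ref{lem:independent}. Likewise $\theta_qD_q=0$.

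Write $y_m=\sigma_0y_m^0+\sigma_1y_m^1$. The equation $\theta_pD_p=0$
says
\[
\sum_{m'}(1+\chi_p(-1)\epsilon)M_{m'}y_{m'}^1
=t\alpha_p\sum_m\chi_p(m)(1+\epsilon)M_my_m^0.
\]
The terms on the left lie over the points $\pm1/m'$ of $\PP^1(\F_q)$, and
those on the right over the points $\pm m/p$. Two such points coincide
only if $p\equiv\pm mm'\pmod q$, that is, if $d=mm'$. So $d\in\{2,4\}$,
and $y_1=0$ if $d=4$. Over $-1/m'$ the equation reads
\[
y_{m'}^1=\chi_p(m)\,M_{m'}^{-1}t\alpha_p\epsilon M_m\,y_m^0,
\]
and over $1/m'$ it is equivalent to this. The matrix here is $W_p/m'$. It
multiplies $\tau_0$ by $\chi_q(m)$ and $\tau_1$ by $\chi_q(-m)$. This
gives the first half of \eqref{eq:system}. The equation $\theta_qD_q=0$
gives the second half in the same way. There $q\equiv mm'\pmod p$, and
the matrix is $tM_{m'}^{-1}t\alpha_qM_mt=W_q/m'$.

It remains to exclude $d=4$. Put $f=f_2^{00}$. By \eqref{eq:parity},
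$\epsilon f=\pm f$ and $\epsilon W_qf=-W_qf$. As $W_q^2$ is the scalar
matrix $qd$, we get $(\epsilon W_q)^2f=\pm(qd)^wf$. The eigenvalues
$q\pm\sqrt{pq}$ of $\epsilon W_q$ are positive and distinct, with product
$qd$. So either $f=0$, or $w$ is even and $f$ is a multiple of
$(qX^2-pY^2)^{w/2}$. In the second case $W_qf$ is proportional to $f$,
and hence even in $X$. Since it is also odd in $X$, we get $f=0$ and
$c=0$.
\end{proof}

\begin{lem}\label{lem:sufficient}
Let $d=2$ and $p\ge37$. If \eqref{eq:system} and \eqref{eq:parity} hold,
then the chain \eqref{eq:shape} satisfies $\partial c\in K$.
\end{lem}

\begin{proof}
Reading the preceding computation backwards gives
$\theta_pD_p=\theta_qD_q=0$. Since $\chi_q(p)\chi_p(q)=\chi_q(-1)\chi(d)$,
the identities \eqref{eq:consequence} say that $\Theta_2$ kills
\[
\sigma_0\tau_0f_1^{00}-t(\sigma_1\tau_1f_1^{11})\quad\text{and}\quad
\sigma_0\tau_1f_1^{01}-t(\sigma_1\tau_0f_1^{10}).
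\]
Hence $\Theta_2[y_1]=0$, and so $\Theta_2\partial c=0$.

We must still check the condition $\phi(0,v)=0$ in \eqref{eq:dist}. Let
$\phi_0$ equal $\chi(b)Y^w$ for $a=0$ and vanish for other $a$. Put
$\eta_l=\phi_0(u,v)-\phi_0(lu,v)$ for $l=p,q$. The kernel of $\Theta_2$
is spanned by $K$, the $\eta_l$ and the $t\eta_l$. So $\partial c$ is
congruent modulo $K$ to a combination of $(1-t)\eta_p$ and $(1-t)\eta_q$.

Put $\Lambda_l(Q)=\sum_{a\equiv0\ (l)}Q(a,1;0,1)$. On $\rho_I$, the form
$\Lambda_p$ kills $\ker\theta_p$ and $\ker\theta_q''$, and it sends an
element $\phi(u,v)-\phi(qu,v)$ of $\ker\theta_q'$ to
$(1-q)\phi(0,1;0,1)$. The same holds with $p$ and $q$ exchanged. So it
suffices to show that $\Lambda_p$ and $\Lambda_q$ kill $\partial c$.

Put $\kappa_m=f_m^{01}(0,1)=f_m^{10}(1,0)$. By \eqref{eq:parity},
$\kappa_2=0$. We have $D_q=(1-t)(\phi(u,v)-\phi(qu,v))$ with
$\phi=(1+\epsilon)\sum_{m,i}M_mt(\sigma_i\tau_0f_m^{i0})$, and
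\[
\phi(0,1;0,1)=2\sum_m\chi(m)m^w\kappa_m=2\kappa_1.
\]
Thus $\Lambda_p(D_q)=2(1-q)\kappa_1$ and $\Lambda_p(D_p)=0$. Direct
evaluation gives $\Lambda_p([y_1])=2(q-1)\kappa_1$. In the same way
$\Lambda_q(D_p)=\Lambda_q([y_1])=2(1-p)\kappa_1$ and $\Lambda_q(D_q)=0$.
So both forms kill $\partial c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twin}]
By Proposition \ref{prop:chains} and the three lemmas, it remains to
count the solutions of \eqref{eq:system} and \eqref{eq:parity} for $d=2$.
Since $W_q$ is invertible, we may take $f_2^{00}$ and $f_2^{01}$ as
parameters. The polynomials in $V$ that are odd in $X$ form a space of
dimension $\lceil w/2\rceil$. So the solution space has dimension $w+1$
if $\chi_q(-1)=-1$, and $2\lceil w/2\rceil$ if $\chi_q(-1)=1$. This is
the stated formula.
\end{proof}

\section{Examples}

\subsection{The case of twin primes}

\begin{example}
Let $q=p+2$ with $p\ge37$, and let $\chi$ be as in Theorem
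\ref{thm:twin}. Take $f\in V_w$ with $f(-X,Y)=-\chi_q(-1)f(X,Y)$. The
solution of \eqref{eq:system} with $f_2^{00}=f$ and $f_1^{00}=0$ is
\begin{align*}
y_1&=\chi(2)\bigl(\sigma_1\tau_0f(-pX-pY,\,qX+pY)
+\sigma_0\tau_1f(-qX-pY,\,qX+qY)\bigr),\\
y_2&=\sigma_0\tau_0f(X,Y)+\chi_q(-1)\chi(2)\,\sigma_1\tau_1f(pY,qX).
\end{align*}
The chain $c$ in \eqref{eq:shape} satisfies $D(c)=\frac32\partial c\in K$.
So Lemma \ref{lem:coaction} gives the explicit relation
\[
Z(c)\in\Q(\chi)\cdot(2\pi i)^k.
\]
Proposition \ref{prop:chains} turns it into a relation of (odd,odd) type.
For $f\ne0$, that relation is not the sum of a period polynomial relation
and a product relation.
\end{example}

\begin{example}
There are $799$ odd primitive characters modulo $N=41\cdot43$, so
$\dim\E_{3,N}\ge1598$. Here $e_3(N)>0$. By \eqref{eq:codim}, these
relations are therefore not forced by a shortage of motivic periods.
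\end{example}

\subsection{The case of small or numerous prime factors}

\begin{example}
For every squarefree $N>1$ prime to $6$, formula \eqref{eq:codim} gives
$\dim\E_{k,N}\ge-e_k(N)$. For instance,
\[
\dim\E_{k,35}\ge24k-36-6\varepsilon_k.
\]
More generally, $\E_{k,N}\ne0$ for all large $k$ whenever
$\prod_{p\mid N}\frac{p+1}{p-1}>\frac32$. Since $\sum1/p$ diverges, there
are such levels whose prime factors are all arbitrarily large. So Theorem
\ref{thm:main} does not extend to all squarefree levels without small
prime factors.
\end{example}

\end{document}
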